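# Berry–Esseen bounds for incomplete U-statistics, uniformly in the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an incomplete U-statistic of order $k$ with $N$ blocks, in which each observation is used at most $\Delta$ times. The best known Berry–Esseen bounds valid for all kernels have order $k^2\Delta^2/\sqrt N$. For bounded kernels of any degeneracy we obtain $\Delta/\sqrt N$ up to a logarithmic factor, with no dependence on $k$. This is optimal apart from that factor, which we remove for fully degenerate kernels. Under a fourth moment we obtain $k^{1/2}\Delta^{3/2}/\sqrt N$, and the exponent $3/2$ is optimal. For every finite moment order above two, we determine exactly which sequences of equireplicate designs guarantee asymptotic normality.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. with law $\nu$, and let $h$ be a symmetric kernel of $k$ arguments with finite positive variance. A design $D$ is a set of $N\ge1$ distinct $k$-subsets of $[n]$, called blocks. Let $\Delta$ be the largest number of blocks containing one index. The design is *$r$-equireplicate* if every index lies in exactly $r$ blocks; then $\Delta=r$ and $N=nr/k$. Put
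$$Y_S=h(X_S)-\mathbb Eh(X_S),\qquad W=\sum_{S\in D}Y_S,\qquad \sigma^2=\operatorname{Var}W.$$
We normalize $\|Y_S\|_2=1$ and write $\rho_q=\|Y_S\|_q$. The $Y_S$ are nonnegatively correlated, so $\sigma^2\ge N$. The kernel is *fully degenerate* if integrating out any one argument of $Y_S$ gives zero.

For a random variable $F$, let $d_K(F)$ be the Kolmogorov distance between $(F-\mathbb EF)/\operatorname{sd}F$ and the standard normal law.

### Previous results

Let $\Lambda=k(\Delta-1)+1$, which bounds the neighbourhood sizes in the dependency graph of the $Y_S$.

* Using a theorem of Cai, Shao and Zhang [3], Miglioli and Awan [15, Theorem 1] proved
$$d_K(W)\le C\rho_4^3\,\Lambda^2/\sqrt N.$$
For equireplicate designs this gives normality when $k^5r^3=o(n)$. They ask whether the degree can grow faster.
* Janisch [12], settling a conjecture from [13], recently proved a dependency-graph bound that gives $d_K(W)\le C\rho_q^q\Lambda^{q-1}N^{1-q/2}$ for $2<q\le3$. At $q=3$ this replaces $\rho_4$ by $\rho_3$ above, but keeps the factor $\Lambda^2$.
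* For bounded $\rho_\infty$, Janson's criterion [14] gives normality, without a rate, if $(N/\Lambda)^{1/m}\Lambda/\sqrt N\to0$ for some fixed $m$.
* For fully degenerate kernels one can use Döbler's quantitative form [7] of de Jong's theorem [6]; see also [16]. After counting quadruples of blocks it gives $C_k\rho_4^2\Delta/\sqrt N$, with a constant depending on $k$.

All of these deteriorate as $k$ grows.

### New results

For $2<q\le\infty$ define
$$\varepsilon_q=\frac{\rho_q^{q/(q-2)}\Delta^{(q-1)/(q-2)}}{\sqrt N},\qquad\text{so that}\quad \varepsilon_4=\frac{\rho_4^2\Delta^{3/2}}{\sqrt N},\quad \varepsilon_\infty=\frac{\rho_\infty\Delta}{\sqrt N}.$$
Let $\Psi(x)=x\log^3(e+1/x)$, an increasing function. Throughout, $C$ and $c$ denote positive **absolute** constants.

**Theorem 1 (no dependence on the order).** For every design and every kernel:

(a) if $\rho_\infty<\infty$, then $d_K(W)\le C\,\Psi(\rho_\infty\Delta/\sigma)\le C\,\Psi(\varepsilon_\infty)$;

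(b) if $2<q<\infty$ and $\rho_q<\infty$, then $d_K(W)\le C\,\Psi\big(\varepsilon_q^{(q-2)/(q+1)}\big)$.

Theorem 1 applies even when the dependency graph is complete. For example, index the observations by the edges of the complete graph $K_N$ and take the $N$ stars as blocks. Any two blocks meet, so the dependency-graph bounds say nothing. But $\Delta=2$, and (a) gives $C\rho_\infty N^{-1/2}\log^3N$.

**Theorem 2 (no logarithms).** Let $4\le q\le\infty$. For every design:

(a) $d_K(W)\le C\sqrt k\,\varepsilon_4$ for every kernel;

(b) $d_K(W)\le17\,k^{3/2}\varepsilon_q$ for every kernel;

(c) for fully degenerate kernels,
$$d_K(W)\le5\,\varepsilon_q\qquad\text{and}\qquad d_K(W)\le5\sqrt m\,\rho_4^2\,\Delta/\sqrt N.$$
Here $m=1$ if distinct blocks share at most $k/2$ indices, and $m=2^{k-1}$ in general.

Part (a) has exactly the hypotheses of [15, Theorem 1]. For $\Delta\ge2$ it improves that bound by a factor of order $k^{3/2}\Delta^{1/2}\rho_4$. In (c), what is new is the absence of $k$. For fixed $k$, the order $\Delta/\sqrt N$ already follows from [7].

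**Theorem 3 (optimality).**

(a) Let $2<q<\infty$. There is a constant $C_q$ such that, for *every* $r$-equireplicate design, some law and kernel with $\rho_q\le C_q$ satisfy
$$d_K(W)\ge c\min\{1,\ r^{(q-1)/(q-2)}/\sqrt N\}.$$

(b) For every even $k$, every $r\ge2$ and every $p\ge1$, there are an $r$-equireplicate design with $N=p\binom{r+1}2$ and a fully degenerate kernel with $\rho_\infty=1$ such that $d_K(W)\ge c\,r/\sqrt N$. Distinct blocks of this design share at most $k/2$ indices.

Thus the exponents of $\Delta$ and $N$ in Theorems 1(a), 2(a) and 2(b) are optimal. For bounded fully degenerate kernels, the rate $\Delta/\sqrt N=\sqrt{kr/n}$ is optimal simultaneously in $k$, $r$ and $n$.

For equireplicate designs, $r^{2(q-1)/(q-2)}/N=kr^{q/(q-2)}/n$. Theorems 1 and 3 therefore answer the question of Miglioli and Awan.

**Corollary 4.** Fix $2<q<\infty$ and any sequence of equireplicate designs, where $k$ and $r$ may depend on $n$. Then $W/\sigma$ is asymptotically standard normal for all sequences of laws and kernels with bounded $\rho_q$ **if and only if**
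$$k\,r^{q/(q-2)}=o(n).$$
For bounded $\rho_\infty$, the condition $kr=o(n)$ suffices and cannot be weakened in general.

In particular, $k^5r^3=o(n)$ is replaced by $kr^3=o(n)$ under three moments and by $kr^2=o(n)$ under four.

We do not know whether the logarithm in Theorem 1(a) or the powers of $k$ in Theorem 2(a,b) can be removed. Theorem 1(b) gives the exact threshold, but we do not claim that its rate is optimal. For fixed $k$ and $q\le3$, the rate in [12] is better.

Tail bounds that depend only on $\Delta$ are known [10]. The main step towards a normal approximation of this kind is Proposition 8: every conditional variance of $W$ concentrates, with a constant independent of $k$.

## 2. Notation and standard facts

For $R\subseteq[n]$ write $F[R]=\mathbb E[F\mid X_R]$, defined pointwise by integrating out the other coordinates. These operators commute. Put $\mathbb E_jF=F[\{1,\dots,j\}]$ and $d_j=\mathbb E_j-\mathbb E_{j-1}$.

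Let $\pi_A$, $A\subseteq[n]$, be the orthogonal projections of the Hoeffding decomposition. Then $d_j=\sum_{\max A=j}\pi_A$. For arbitrary $Z_S\in L^2$, Cauchy–Schwarz gives
$$\sum_j\Big\|d_j\sum_{S\ni j}Z_S\Big\|_2^2\le\Delta\sum_S\|Z_S\|_2^2.\tag{1}$$
If each $Z_S$ is a function of $X_S$, the left side equals $\operatorname{Var}\sum_SZ_S$.

Let $M=\sum_j\eta_j$ be a finite sum of martingale differences, and let $\langle M\rangle$ be the sum of their conditional variances. Besides the maximal inequalities of Doob and Kolmogorov, we use three facts.

* **(B)** $\mathbb E\langle M\rangle^2+\sum_j\mathbb E\eta_j^4\le C\,\mathbb EM^4$ (Burkholder [2]).
* **(F)** If $|\eta_j|\le K$, then $\mathbb P(|M|\ge x,\ \langle M\rangle\le v)\le2\exp\{-x^2/(2v+2Kx)\}$ (Freedman [8]).
* **(G)** If $|\eta_j|\le3$ and $\langle M\rangle=s^2$ almost surely, with $s\ge6$ constant, then $d_K(M)\le Cs^{-1}\log s$ (Grama–Haeusler and Fan [11], refining Bolthausen [1]).

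Call $W=\sum_Sh_S(X_S)$ **admissible** if $S$ runs over a finite family of subsets of $[n]$, each $h_S$ is symmetric, and there are constants $M_S>0$ with
$$|h_S|\le M_S,\qquad\sum_{S\ni i}M_S\le1\quad\text{for every }i.$$
The sets may have different sizes, be repeated, or be empty. Changing one coordinate changes an admissible sum by at most $2$. Admissibility is preserved when coordinates are fixed or integrated out.

Theorem 1 will follow from a more general statement.

**Theorem 5.** If $W$ is admissible with variance $\sigma^2>0$, then $d_K(W)\le C\,\Psi(1/\sigma)$.

## 3. Conditional variances concentrate

The first lemma is Fefferman's inequality, with Garsia's proof [9].

**Lemma 6.** Let $x_j,y_j\ge0$ be bounded finite sequences adapted to $(\mathcal G_j)$. Suppose $\mathbb E[\sum_{l\ge j}y_l^2\mid\mathcal G_j]\le\beta^2$ for all $j$. Then
$$\mathbb E\sum_jx_jy_j\le\sqrt2\,\beta\,\mathbb E\Big(\sum_jx_j^2\Big)^{1/2}.$$

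*Proof.* Let $s_j=(\sum_{l\le j}x_l^2)^{1/2}$, with final value $s$. Then $\sum_jx_j^2/s_j\le2s$, where $0/0=0$. Also
$$\mathbb E\sum_js_jy_j^2=\mathbb E\sum_j(s_j-s_{j-1})\sum_{l\ge j}y_l^2\le\beta^2\,\mathbb Es.$$
Apply Cauchy–Schwarz. ∎

We use this lemma in two different filtrations. One is given. The other reveals the coordinates in order of decreasing weighted degree.

**Lemma 7.** Let $R_1\subseteq\dots\subseteq R_T\subseteq[n]$. For $S$ in a finite family of subsets of $[n]$, let $V_S(t)$ be a bounded function of $X_{S\cap R_t}$ with values in a real Hilbert space. Suppose that
$$\mathbb E\Big[\sum_{s\ge t}|V_S(s)|^2\ \Big|\ X_{R_t}\Big]\le\beta_S^2\quad\text{for all }t.\tag{2}$$
Put $V=\sum_SV_S$ and $|V|_*^2=\sum_t|V(t)|^2$. Given weights $\omega_S>0$, put $m_j=\sum_{S\ni j}\omega_S$. Then every bounded centered $G=G(X)$ satisfies
$$\big|\mathbb E[G\,|V|_*^2]\big|\le72\,\Gamma\,\Big(\sum_S\frac{\beta_S^2}{\omega_S}\Big)^{1/2}\big(\mathbb E|V|_*^2\big)^{1/2},\qquad \Gamma^2=\sum_{A\ne\emptyset}\Big(\min_{j\in A}m_j\Big)\|\pi_AG\|_2^2.$$

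*Proof.* Relabel the coordinates so that $m_1\ge\dots\ge m_n$. Then $\Gamma^2=\sum_jm_j\|d_jG\|_2^2$. Write $G_t=G[R_t]$ and $v^2=\mathbb E|V|_*^2$. Define
$$K_j(t)=2(d_jG_t)\,\mathbb E_{j-1}V(t)+(\mathbb E_jG_t)\,d_jV(t),\qquad H_S=\sum_{j\in S}d_jK_j.$$
Note that $K_j(t)$ is a function of $X_{[j]\cap R_t}$.

We have $\mathbb E[G|V(t)|^2]=\mathbb E[G_t|V(t)|^2]$ and
$$|V(t)|^2=|\mathbb EV(t)|^2+\sum_j\big\langle2\,\mathbb E_{j-1}V(t)+d_jV(t),\ d_jV(t)\big\rangle.$$
Multiply by $G_t$, take expectations and sum over $t$. Since $\mathbb EG_t=0$ and $d_jV=\sum_{S\ni j}d_jV_S$, we get
$$\mathbb E[G|V|_*^2]=\sum_j\mathbb E\langle K_j,d_jV\rangle_*=\sum_S\mathbb E\langle H_S,V_S\rangle_*.$$

Lemma 6, in the index $t$, bounds the absolute value of the $S$-th term by $\sqrt2\,\beta_S\,\mathbb E|H_S|_*$.

Let $U=H_S/|H_S|_*$, with $U=0$ where $H_S=0$. Since $|U|_*\le1$, we have $\mathbb E_j\sum_{l\ge j}|d_lU|_*^2\le4+1$. Lemma 6, now in the index $j$, gives
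$$\mathbb E|H_S|_*=\sum_{j\in S}\mathbb E\langle K_j,d_jU\rangle_*\le\sqrt{10}\ \mathbb E\Big(\sum_{j\in S}|K_j|_*^2\Big)^{1/2}.$$
By Cauchy–Schwarz over $S$,
$$\big|\mathbb E[G|V|_*^2]\big|\le\sqrt{20}\,\Big(\sum_S\frac{\beta_S^2}{\omega_S}\Big)^{1/2}\,\mathbb E\Big(\sum_jm_j|K_j|_*^2\Big)^{1/2}.$$
The last square root is at most
$$2\Big(\sum_jm_j\max_t|d_jG_t|^2\Big)^{1/2}\max_j|\mathbb E_{j-1}V|_*\ +\ \max_{j,t}\sqrt{m_j}\,|\mathbb E_jG_t|\ \Big(\sum_j|d_jV|_*^2\Big)^{1/2}.$$

Since $d_jG_t=(d_jG)[R_t]$, Doob's inequality bounds the expectation of the first term by $2\cdot2\Gamma\cdot2v$.

For the second term, let $G^*=\max_j|\sum_{l\le j}\sqrt{m_l}\,d_lG|$, so that $\|G^*\|_2\le2\Gamma$. Because $m_j$ is nonincreasing, summation by parts gives $\sqrt{m_j}\,|\mathbb E_jG|\le2G^*$. Hence $\sqrt{m_j}\,|\mathbb E_jG_t|\le2G^*[R_t]$. By Doob's inequality in $t$, the second term has expectation at most $8\Gamma v$.

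Finally, $16\sqrt{20}<72$. ∎

**Proposition 8.** Let $W$ be admissible with variance $\sigma^2$.

(i) For every $R_0\subseteq[n]$, the variable $Z=\operatorname{Var}(W\mid X_{R_0})$ satisfies $\operatorname{Var}Z\le C\,\mathbb EZ$.

(ii) $\mathbb E(W-\mathbb EW)^4\le C(\sigma^4+\sigma^2)$.

*Proof.* Give the indices $j\notin R_0$ independent uniform times $\tau_j\in(0,1)$, independent of $X$. Let $R_t=R_0\cup\{j:\tau_j\le t\}$. For $i\notin R_0$, regard
$$W[R_t\cup\{i\}]-W[R_t\setminus\{i\}]$$
as a function of $X_i$. This defines an element $V_i(t)$ of $L^2(\nu)$ which, given $\tau$, depends only on $X_{R_t\setminus\{i\}}$. Define $V_{S,i}(t)$ in the same way from $h_S(X_S)$, so that $V_i=\sum_{S\ni i}V_{S,i}$. Put
$$B_i=\int_0^1|V_i(t)|^2\,dt,\qquad B=\sum_{i\notin R_0}B_i.$$

Differentiating in $t$ (the Margulis–Russo formula) gives, for any polynomial $f$,
$$\mathbb E[f(W)\mid X_{R_0}]-f(W[R_0])=\sum_{i\notin R_0}\int_0^1\mathbb E\big[f(W[R_t\cup\{i\}])-f(W[R_t\setminus\{i\}])\ \big|\ X_{R_0}\big]\,dt.\tag{3}$$
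With $f(x)=x^2$, this says $Z=\mathbb E[B\mid X_{R_0}]$. We claim that every bounded centered $G=G(X)$ satisfies
$$|\mathbb E[GB]|\le C\|G\|_2(\mathbb EB)^{1/2}.\tag{4}$$

*Step 1: condition (2).* Fix $\tau$, an index $i\notin R_0$ and a set $S\ni i$. Put $p=p_S=|S\setminus R_0|$. The times of the $p-1$ indices in $S\setminus(R_0\cup\{i\})$ cut $[0,1]$ into intervals of lengths $s_0,\dots,s_{p-1}$. Let $\xi_1,\dots,\xi_{p-1}$ be the corresponding observations, in order of time.

Let $g_l$ be $h_S$ with its arguments in $R_0$ fixed and all but $l$ of its other arguments integrated out. On the $l$-th interval, $V_{S,i}(t)$ equals
$$U_l=g_{l+1}(\xi_1,\dots,\xi_l,\cdot)-g_l(\xi_1,\dots,\xi_l).$$
By the symmetry of $h_S$, the sequence $(U_l)$ is an $L^2(\nu)$-valued martingale. Moreover, $|U_l|^2$ is the conditional variance of the next increment of the scalar martingale $g_l(\xi_1,\dots,\xi_l)$. Here $\xi_p$ is an extra independent observation.

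Suppose $t$ lies in the $a$-th interval. By these two facts, the numbers $e_l=\mathbb E[|U_l|^2\mid X_{R_t}]$, $a\le l<p$, are nondecreasing and have sum at most $M_S^2$. A nonnegative nondecreasing sequence is a nonnegative combination of indicators of final segments. Therefore
$$\mathbb E\Big[\int_t^1|V_{S,i}(s)|^2ds\ \Big|\ X_{R_t}\Big]\le\sum_{l\ge a}s_le_l\le\kappa_{S,i}M_S^2,\qquad\kappa_{S,i}=\max_{0\le l<p}\frac{s_l+\dots+s_{p-1}}{p-l}.$$
The spacings are exchangeable, with $\mathbb Es_0^2=2/(p(p+1))$. Their successive averages form a reverse martingale. Doob's inequality thus gives $\mathbb E\kappa_{S,i}\le3/p_S$.

*Step 2: proof of (4).* For fixed $\tau$ and $i$, apply Lemma 7 to the sets $S\ni i$. The time index runs over the intervals on which $R_t$ is constant, and $V_{S,i}$ is multiplied by the square root of the length of the interval. Take
$$\beta_S^2=\kappa_{S,i}M_S^2,\qquad\omega_S=M_S/p_S.$$
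Write $m_{ij}$ and $\Gamma_i$ for the resulting $m_j$ and $\Gamma$. They do not depend on $\tau$.

By Step 1, $\mathbb E\sum_{S\ni i}\beta_S^2/\omega_S\le3$. Averaging over $\tau$ and using Cauchy–Schwarz, we obtain
$$|\mathbb E[GB_i]|\le72\sqrt3\ \Gamma_i\,(\mathbb EB_i)^{1/2}.$$
For every $j$,
$$\sum_{i\notin R_0}m_{ij}=\sum_{i\notin R_0}\ \sum_{S\ni i,j}\frac{M_S}{p_S}\le\sum_{S\ni j}M_S\le1.$$
Hence $\sum_i\Gamma_i^2\le\|G\|_2^2$. Cauchy–Schwarz over $i$ proves (4).

*Step 3: conclusion.* Taking $G=Z-\mathbb EZ$ in (4) proves (i).

For (ii), assume $\mathbb EW=0$ and take $R_0=\emptyset$. Put $w=W[R_t\setminus\{i\}]$ and $\delta=W[R_t\cup\{i\}]-w$. Since $|\delta|\le2$,
$$(w+\delta)^4-w^4\le4w^3\delta+(8w^2+12)\delta^2.$$
Integrate over $X_i$ and then apply conditional Jensen to $w^2$. This bounds the expectation of the right side by $\mathbb E[(8W^2+12)|V_i(t)|^2]$. Now (3) with $f(x)=x^4$, and (4) with $G=W^2-\sigma^2$, give
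$$\mathbb EW^4\le8\,\mathbb E[W^2B]+12\sigma^2\le8\sigma^4+C\sigma(\mathbb EW^4)^{1/2}+12\sigma^2.$$
This implies (ii). ∎

## 4. Proofs of Theorems 5 and 1

Let $W$ be admissible and centered. Then $|d_jW|\le2$ and $v_j:=\mathbb E_{j-1}(d_jW)^2\le1$. For an interval $I\subseteq[n]$, put
$$A_I=\sum_{j\in I}v_j,\qquad a_I=\mathbb EA_I.$$

**Lemma 9.** $\operatorname{Var}A_I\le Ca_I\log^2(e+a_I)$.

*Proof.* We bisect, as in the Rademacher–Menshov inequality. For $J=(s,u]$ we have $\mathbb E_sA_J=\operatorname{Var}(\mathbb E_uW\mid X_{[s]})$, and $\mathbb E_uW$ is admissible. Proposition 8(i) gives
$$\operatorname{Var}(\mathbb E_sA_J)\le Ca_J.\tag{5}$$
Apply (B) and Proposition 8(ii) conditionally on $X_{[s]}$, and then use (5):
$$\mathbb EA_J^2\le C\,\mathbb E\big[(\mathbb E_sA_J)^2+\mathbb E_sA_J\big]\le C(a_J^2+a_J).$$
So $Q_J=A_J-\mathbb E_sA_J$ satisfies $\|Q_J\|_2\le C\sqrt{a_J}$ whenever $a_J\le2$.

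If $J$ is split into $J'=(s,t]$ and $J''=(t,u]$, then
$$Q_J=Q_{J'}+Q_{J''}+(\mathbb E_t-\mathbb E_s)A_{J''}.$$
The first two terms are orthogonal. By (5),
$$\|Q_J\|_2\le\big(\|Q_{J'}\|_2^2+\|Q_{J''}\|_2^2\big)^{1/2}+C\sqrt{a_J}.$$
Since $\mathbb Ev_j\le1$, we can cut $I$ into $2^l\le2(a_I+1)$ consecutive intervals, possibly empty, each with $a_J\le2$. Induction on $l$ gives $\|Q_I\|_2\le C(l+1)\sqrt{a_I}$. Combine this with (5). ∎

Theorem 5 is trivial for bounded $\sigma$. From now on, $\sigma$ exceeds a large absolute constant and $\ell=\log\sigma$.

**Lemma 10.** There is $y=C\ell^2\ge1$ such that $\mathbb P(|\sqrt{A_I}-\sqrt{a_I}|>y)\le\sigma^{-2}$ for every interval $I$.

*Proof.* This is a John–Nirenberg argument. Let $\zeta_m=(\mathbb E_mA_I)^{1/2}$, so that
$$\zeta_m^2=\sum_{j\in I,\,j\le m}v_j+\mathbb E_m\Big(\sum_{j\in I,\,j>m}d_jW\Big)^2.$$
The first term does not involve $X_m$. The second is the squared norm of an orthogonal projection of the function $W(X_1,\dots,X_m,\cdot)$. Hence changing $X_m$ changes $\zeta_m$ by at most $2$. Since $\zeta_{m-1}^2$ is the average of $\zeta_m^2$ over $X_m$, we get $|\zeta_m-\zeta_{m-1}|\le2$.

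On $\{\zeta_m\le2\sigma\}$, Lemma 9 applied conditionally gives $\operatorname{Var}(A_I\mid X_{[m]})\le C\zeta_m^2\ell^2$. Also, $|\zeta_j-\zeta_m|\ge\lambda$ implies $|\zeta_j^2-\zeta_m^2|\ge\lambda\max(\zeta_m,\lambda)$. Apply Kolmogorov's inequality to the martingale $(\zeta_j^2)$. For a suitable $\lambda=C\ell$, it gives
$$\mathbb P\Big(\max_{j\ge m}|\zeta_j-\zeta_m|\ge\lambda\ \Big|\ X_{[m]}\Big)\le e^{-1}\quad\text{on }\{\zeta_m\le2\sigma\}.$$

For integers $0\le u\le\lceil2\ell\rceil$, let $T_u$ be the first $m$ with $|\zeta_m-\zeta_0|\ge u(\lambda+2)$. The overshoot at $T_u$ is at most $2$. Thus $\zeta_{T_u}\le2\sigma$, and reaching the next level requires a further move of at least $\lambda$. It follows that $\mathbb P(T_u<\infty)\le e^{-u}$. Take $u=\lceil2\ell\rceil$. ∎

**Proof of Theorem 5.** We rescale the increments of $W$ slightly, so that their total conditional variance becomes deterministic.

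*Windows.* Let $L$ be the largest integer with $\sigma^22^{-L}\ge(100y)^2+1$. Then $1\le L\le3\ell$. For $l=1,\dots,L-1$, cut $[n]$ after the first $m$ with $a_{(m,n]}\le\sigma^22^{-l}$. This gives consecutive intervals $I_1,\dots,I_L$. Write $A_l,a_l$ for $A_{I_l},a_{I_l}$. Since $\mathbb Ev_j\le1$,
$$a_l\ge(100y)^2,\qquad a_l\le3a_{l+1},\qquad a_L\le Cy^2.$$
By Lemma 10, the event
$$\mathcal E=\{|A_l-a_l|\le3y\sqrt{a_l}\ \text{ for all }l\}$$
has probability at least $1-L\sigma^{-2}$.

*Rescaling.* Set $c_1=1$. Define $c_{l+1}\ge0$ by
$$c_{l+1}^2=1+c_l^2\,(a_l-A_l)/a_{l+1},$$
with the right side clipped to $[0,2]$. Each $c_l$ is known before $I_l$ begins. Hence
$$\widetilde W=\sum_lc_l\sum_{j\in I_l}d_jW$$
is a sum of martingale differences.

On $\mathcal E$, the correction to $1$ in $c_{l+1}^2$ is at most $11y/\sqrt{a_{l+1}}<1$ in absolute value, so no clipping occurs. The recursion then telescopes:
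$$\langle\widetilde W\rangle=\sum_lc_l^2A_l=\sigma^2+c_L^2(A_L-a_L).$$
Therefore, on $\mathcal E$,
$$|\langle\widetilde W\rangle-\sigma^2|\le Cy^2,\qquad\langle W-\widetilde W\rangle=\sum_l(c_l-1)^2A_l\le CLy^2.$$

*Exact variance.* Stop $\widetilde W$ just before its accumulated conditional variance would exceed $\sigma^2$. This is a stopping time, because conditional variances are predictable. Let $\delta\in[0,\sigma^2]$ be the shortfall from $\sigma^2$. Append $\lceil\sigma^2\rceil$ independent random signs, each multiplied by $(\delta/\lceil\sigma^2\rceil)^{1/2}$.

The resulting martingale sum $\widehat W$ has increments bounded by $3$, and
$$\langle\widehat W\rangle=\sigma^2,\qquad\langle\widetilde W-\widehat W\rangle\le|\langle\widetilde W\rangle-\sigma^2|+4.$$
So $W-\widehat W$ has increments bounded by $5$, and $\langle W-\widehat W\rangle\le C\ell^5$ on $\mathcal E$. By (F),
$$\mathbb P(|W-\widehat W|>C\ell^3)\le\sigma^{-1}+L\sigma^{-2}.$$
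By (G), $d_K(\widehat W)\le C\ell/\sigma$. Since the normal density is bounded, $d_K(W)\le C\ell^3/\sigma$. ∎

**Proof of Theorem 1.** After changing $h$ on a null set, $W/(\rho_\infty\Delta)$ is admissible. This proves (a).

For (b), put $\eta=\varepsilon_q^{(q-2)/(q+1)}$. We may assume $\eta\le1/2$. Let $M=\eta\sigma/\Delta$. Let $W'$ and $W''$ be the centered sums of $Y_S\mathbf 1_{|Y_S|\le M}$ and $Y_S\mathbf 1_{|Y_S|>M}$. By (1) and $\sigma^2\ge N$,
$$\frac{\operatorname{Var}W''}{\sigma^2}\le\frac{\Delta N\rho_q^qM^{2-q}}{\sigma^2}\le\varepsilon_q^{q-2}\eta^{2-q}=\eta^3.$$
Hence $\mathbb P(|W''|>\eta\sigma)\le\eta$ and $|\operatorname{sd}(W')/\sigma-1|\le\eta$. The sum $W'/(\eta\sigma)$ is admissible and has standard deviation at least $1/(2\eta)$. Theorem 5 gives
$$d_K(W)\le d_K(W')+C\eta\le C\,\Psi(\eta).\qquad∎$$

## 5. Proof of Theorem 2

Let $X'$ be an independent copy of $X$. Write $F^i$ for $F$ with $X_i$ replaced by $X_i'$, and put $b_i=W-W^i$. The next lemma is the monotonicity argument of Shao and Zhang [17], in a resampling setting like that of Chatterjee [4].

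**Lemma 11.** Let $u_i,w_i\in L^4$ be functions of $(X,X_i')$. Suppose that swapping $X_i$ and $X_i'$ changes the sign of $u_i$ and preserves $w_i$. Suppose also that $w_i\ge|u_i|$ and $\sum_i\mathbb E[u_i\mid X]=W$. Then
$$\sigma^2d_K(W)\le\tfrac12\operatorname{sd}\Big(\mathbb E\Big[\sum_iu_ib_i\ \Big|\ X\Big]\Big)+\operatorname{sd}\Big(\sum_iw_ib_i\Big).$$

*Proof.* By scaling, take $\sigma=1$. Let $f$ be the bounded solution of $f'(x)-xf(x)=\mathbf 1_{x\le z}-\Phi(z)$. It is standard [5, Chapter 2] that $|f'|\le1$ and that $xf(x)$ increases from $\Phi(z)-1$ to $\Phi(z)$. Thus
$$g(x)=xf(x)+\mathbf 1_{x>z}-\Phi(z)$$
is increasing, $|g|\le1$, and $|f'(x)-f'(x')|\le|g(x)-g(x')|$. Consequently
$$|f(W)-f(W^i)-b_if'(W)|\le b_i\,(g(W)-g(W^i)).$$

Swapping $X_i$ and $X_i'$ gives $\mathbb E[Wf(W)]=\frac12\sum_i\mathbb E[u_i(f(W)-f(W^i))]$. In the same way, $\frac12\sum_i\mathbb E[u_ib_i]=1$ and $\mathbb E[w_ib_i]=0$. Using the swap once more in the remainder term,
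$$|\mathbb E[f'(W)-Wf(W)]|\le\Big|\mathbb E\Big[f'(W)\Big(1-\tfrac12\sum_iu_ib_i\Big)\Big]\Big|+\mathbb E\Big[g(W)\sum_iw_ib_i\Big].$$
The lemma follows. ∎

For the rest of this section, the independent coordinates are the pairs $(X_j,X_j')$.

**Lemma 12.** For $S\in D$, let $x_S,y_S$ be random vectors in $\mathbb R^n$ that are supported on $S$ and depend only on the coordinates in $S$. Suppose $\mathbb E|x_S|^4\le\alpha^4$ and $\mathbb E|y_S|^4\le\beta^4$. Put $x=\sum_Sx_S$ and $y=\sum_Sy_S$. Then
$$\operatorname{sd}\langle x,y\rangle\le3\sqrt2\,\alpha\beta\,\Delta^{3/2}\sqrt N.$$

*Proof.* Let $Q_{T,S}=\sum_{i\in S}y_{T,i}^2$ and $K=\sum_{S,T}\mathbb E[|x_S|^2Q_{T,S}]$. We first show that $K\le2\Delta N\alpha^2\beta^2$. Note that
$$\sum_SQ_{T,S}\le\Delta|y_T|^2,\qquad\sum_SQ_{T,S}^2\le\Delta|y_T|^4.$$
Write $|x_S|^2=\mathbb E|x_S|^2+z_S$. The means contribute at most $\Delta N\alpha^2\beta^2$ to $K$.

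A nonempty set lies in at most $\Delta$ blocks, so the Hoeffding decomposition gives $\sum_T\|z_S[T]\|_2^2\le\Delta\alpha^4$. Since $Q_{T,S}$ depends only on the coordinates in $T$, the rest of $K$ is
$$\sum_{S,T}\mathbb E\big[z_S[T]\,Q_{T,S}\big]\le(\Delta N\alpha^4)^{1/2}(\Delta N\beta^4)^{1/2}.$$
This proves the bound on $K$.

Next, $d_j\langle x_S,y_T\rangle=0$ unless $j\in S\cup T$. Hence
$$d_j\langle x,y\rangle=d_j\sum_{S\ni j}\langle x_S,y\rangle+d_j\sum_{T\ni j}\langle x,y_T\rangle-d_j\sum_{S,T\ni j}\langle x_S,y_T\rangle.$$
For each of the three terms we bound the sum over $j$ of the squared $L^2$ norms.

For the first term, $\langle x_S,y\rangle^2\le\Delta|x_S|^2\sum_TQ_{T,S}$, so (1) gives $\Delta^2K\le2\Delta^3N\alpha^2\beta^2$. The second term is symmetric. The third has at most $\Delta^2$ summands for each $j$, so it gives at most $\Delta^2\sum_{S,T}\mathbb E\langle x_S,y_T\rangle^2\le\Delta^2K$. The triangle inequality finishes the proof. ∎

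**Proof of (a).** Put
$$y_{S,i}=Y_S-Y_S^i,\qquad x_{S,i}=\mathbb E[y_{S,i}\mid X_1,\dots,X_i,X_i']=d_iY_S-(d_iY_S)^i.$$
Then $u_i=\sum_Sx_{S,i}$ and $w_i=\sum_S|x_{S,i}|$ satisfy the hypotheses of Lemma 11, and $b_i=\sum_Sy_{S,i}$.

In Lemma 12 we may take $\beta=2\sqrt k\,\rho_4$. Given $X$, the variables $(d_iY_S)^i$ are independent. So, by (B),
$$\mathbb E\Big(\sum_i\big((d_iY_S)^i\big)^2\Big)^2\le\sum_i\mathbb E(d_iY_S)^4+\mathbb E\Big(\sum_i\mathbb E_{i-1}(d_iY_S)^2\Big)^2\le C\rho_4^4.$$
Burkholder's square function inequality [2] gives the same bound for $\mathbb E(\sum_i(d_iY_S)^2)^2$. Thus we may take $\alpha=C\rho_4$.

Apply Lemma 12 to $(x_{S,i})$ and to $(|x_{S,i}|)$. Lemma 11 then gives
$$d_K(W)\le C\rho_4^2\,\Delta^{3/2}\sqrt{kN}/\sigma^2\le C\sqrt k\,\varepsilon_4.\qquad∎$$

For (b) and (c), define $p$ by $1/p+1/q=1/2$ and put $\theta=2/(q-2)\in[0,1]$. Then
$$\|F\|_p\le\|F\|_2^{1-\theta}\|F\|_q^\theta,\qquad\varepsilon_q=\rho_q^{1+\theta}\Delta^{1+\theta/2}/\sqrt N.\tag{6}$$

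**Proof of (b).** Keep the same $u_i$ and take $w_i=|u_i|$. Let $F$ be either $\sum_iu_ib_i$ or $\sum_iw_ib_i$. Let $n_{ij}$ be the number of blocks containing both $i$ and $j$. The matrix $(n_{ij})$ is symmetric with row sums at most $k\Delta$, so its operator norm is at most $k\Delta$.

Resampling coordinate $j$ changes each of $u_i,w_i,b_i$ by at most $4\rho_qn_{ij}$ in $L^q$. Also $\|u_i\|_p\le\|b_i\|_p$. The Hölder and Efron–Stein inequalities give
$$\operatorname{Var}F\le\tfrac12\sum_j\Big(8\rho_q\sum_in_{ij}\|b_i\|_p\Big)^2\le32\rho_q^2k^2\Delta^2\sum_i\|b_i\|_p^2.$$
Moreover,
$$\sum_i\|b_i\|_2^2=2\sum_A|A|\,\|\pi_AW\|_2^2\le2k\sigma^2,\qquad\sum_i\|b_i\|_q^2\le4\rho_q^2\Delta kN\le4\rho_q^2\Delta k\sigma^2.$$
By (6) and Hölder's inequality, $\sum_i\|b_i\|_p^2\le4k\sigma^2(\Delta\rho_q^2)^\theta$. Hence $\operatorname{sd}F\le\sqrt{128}\,k^{3/2}\varepsilon_q\sigma^2$. Apply Lemma 11 and note that $\frac32\sqrt{128}<17$. ∎

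**Proof of (c).** Put $V_i=\sum_{S\ni i}Y_S$, and let $P_j$ integrate out coordinate $j$. By full degeneracy, $\sigma^2=N$ and $\mathbb E[b_i\mid X]=V_i$. So Lemma 11 applies with $u_i=b_i/k$ and $w_i=|b_i|/k$. Define
$$\Theta=\frac\Delta k\sum_S\sum_{i\in S}\mathbb E[Y_S^2V_i^2].$$

*First term.* We have
$$\mathbb E\Big[\sum_iu_ib_i\ \Big|\ X\Big]=\sum_SZ_S,\qquad Z_S=\frac1k\sum_{i\in S}(1+P_i)(Y_SV_i).$$
If $\pi_A(Y_SY_T)\ne0$, then $S\triangle T\subseteq A\subseteq S\cup T$. Since $|S|=|T|$, this forces $|A\cap S|\ge|A|/2$. For nonempty $A$, at most $2\Delta$ blocks $S$ satisfy this inequality, because $\sum_S|A\cap S|\le\Delta|A|$. Therefore
$$\operatorname{Var}\sum_SZ_S\le2\Delta\sum_S\|Z_S\|_2^2\le8\Theta.$$

*Second term.* Here we adapt an argument of Döbler [7]. Let $\phi_i=b_i|b_i|$. Since $P_i\phi_i=0$, only sets containing $i$ occur in its Hoeffding decomposition. Hence
$$\Big\|\sum_i\phi_i\Big\|_2^2\le\sum_i\sum_A|A|\,\|\pi_A\phi_i\|_2^2=\sum_{i,j}\|(1-P_j)\phi_i\|_2^2.$$
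Cauchy–Schwarz applied to $\int_t^s2|x|\,dx$ gives $(s|s|-t|t|)^2\le\frac43(s-t)(s^3-t^3)$. It follows that
$$\|(1-P_j)\phi_i\|_2^2\le\tfrac43\,\mathbb E[b_i^3(1-P_j)b_i].$$
Now $\sum_j(1-P_j)b_i=kb_i$. Also $\mathbb Eb_i^4\le8\,\mathbb EV_i^4$, since $V_i$ and $V_i^i$ are conditionally i.i.d. and centered. Finally, $\sum_i\mathbb EV_i^4\le k\Theta$. Together these give
$$\Big\|\sum_iw_ib_i\Big\|_2^2\le\tfrac{32}3\,\Theta.$$

Lemma 11 now yields
$$d_K(W)\le\big(\sqrt2+\sqrt{32/3}\big)\sqrt\Theta/N\le5\sqrt\Theta/N.$$

*Bounding $\Theta$.* We have $\|V_i\|_2^2\le\Delta$ and $\|V_i\|_q\le\Delta\rho_q$. By (6),
$$\mathbb E[Y_S^2V_i^2]\le\rho_q^2\|V_i\|_p^2\le\rho_q^{2+2\theta}\Delta^{1+\theta}.$$
This gives $d_K(W)\le5\varepsilon_q$.

For the other bound, note that $\mathbb E[Y_S^2Y_TY_U]=0$ unless $T\setminus S=U\setminus S$. Given blocks $S,T\ni i$, at most $2^{k-1}$ blocks $U\ni i$ satisfy this equation. If distinct blocks share at most $k/2$ indices, only $U=T$ does. Indeed, this is clear when $T=S$, and otherwise $|T\cap U|\ge|T\setminus S|+1>k/2$. In both cases $\mathbb E[Y_S^2V_i^2]\le m\Delta\rho_4^4$, which gives the second bound. ∎

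## 6. Proof of Theorem 3

Let $G$ be standard normal and let $f(x)=xe^{-x^2/2}$. Then
$$\mathbb Ef'''(G)=\mathbb E[(G^4-3G^2)e^{-G^2/2}]=-\frac3{4\sqrt2}\ne0.$$
For standardized $T$ and any Schwartz function $g$, integration by parts gives
$$|\mathbb Eg(T)-\mathbb Eg(G)|\le\|g'\|_{L^1}\,d_K(T).\tag{7}$$

**Proof of (a).** Let $\lambda_0\ge1$ be a large absolute constant, and put
$$\lambda=\max\{\lambda_0,\ Nr^{-2(q-1)/(q-2)}\},\qquad t^2=\frac N{r^2\lambda}.$$
Let $X_j=(e_j,\zeta_j)$, where $e_j$ is a random sign and $\zeta_j$ is an independent centered Poisson variable with parameter $\lambda/n$. Consider the two kernels
$$h_\pm(X_S)=\prod_{j\in S}e_j\ \pm\ t\sum_{j\in S}\zeta_j.$$
The sum over $S$ is centered Poisson with parameter $\mu=r\lambda/N$. We have $t^2\mu=1/r$ and $t^q\mu=t^{q-2}/r\le1$. Its $q$-th absolute moment is at most $C_q(\mu^{q/2}+\mu)$, and $\|h_\pm\|_2\ge1$. After normalization, both kernels therefore have $\rho_q$ bounded in terms of $q$ alone.

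The corresponding sums are
$$W_\pm=W_0\pm\sqrt{N/\lambda}\,(\Pi-\lambda),$$
where $\Pi$ is Poisson with mean $\lambda$, and $W_0$ is independent of $\Pi$ with variance $N$. Put $T_\pm=W_\pm/\sqrt{2N}$ and $u=s/\sqrt{2\lambda}$. Then
$$\mathbb Ee^{isT_-}=e^{2i\lambda(u-\sin u)}\,\mathbb Ee^{isT_+}=\Big(1+\frac{is^3}{6\sqrt{2\lambda}}+O\Big(\frac{1+s^6}\lambda\Big)\Big)\mathbb Ee^{isT_+}.$$
Fourier inversion gives
$$\mathbb Ef(T_+)-\mathbb Ef(T_-)=\frac{\mathbb Ef'''(T_+)}{6\sqrt{2\lambda}}+O(1/\lambda).$$
Applying (7) to $f$ and $f'''$, we obtain
$$\max_\pm d_K(W_\pm)\ge c\lambda^{-1/2}-C\lambda^{-1}.$$
For large $\lambda_0$ this proves (a). ∎

**Proof of (b).** Take $p$ disjoint copies of $K_{r+1}$ and replace each vertex by $k/2$ indices. Each edge defines a block of size $k$. The design is $r$-equireplicate, distinct blocks share at most $k/2$ indices, and $r/\sqrt N\le\sqrt{2/p}$.

Let the $X_j$ be random signs and let $h$ be their product. Then $W$ is a sum of $p$ independent copies of
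$$Z=\tfrac12(A^2-r-1),$$
where $A$ is a sum of $r+1$ independent signs. We have
$$\mathbb EZ^2=\binom{r+1}2,\qquad\mathbb EZ^3=6\binom{r+1}3,\qquad\mathbb EZ^4\le Cr^4.$$
So $Z$ has skewness $\gamma\ge1$ and bounded kurtosis.

Replace the summands by Gaussians one at a time, using Taylor expansion to third order. The same replacement shows that the expectation of $f'''$ at each intermediate sum is $\mathbb Ef'''(G)+O(p^{-1/2})$. Hence
$$\mathbb Ef(W/\sigma)-\mathbb Ef(G)=\frac\gamma{6\sqrt p}\,\mathbb Ef'''(G)+O(1/p).$$
By (7), $d_K(W)\ge c/\sqrt p$ for $p\ge p_0$, an absolute constant. For $p<p_0$, the inequality $W/\sigma\ge-\sqrt p$ gives $d_K(W)\ge\Phi(-\sqrt{p_0})$. ∎

## References

1. E. Bolthausen, Exact convergence rates in some martingale central limit theorems, *Ann. Probab.* 10 (1982).
2. D. L. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973).
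3. Cai, Shao and Zhang, Refined Berry–Esseen bounds under local dependence, arXiv:2602.02217.
4. S. Chatterjee, A new method of normal approximation, *Ann. Probab.* 36 (2008).
5. L. H. Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
6. P. de Jong, A central limit theorem for generalized multilinear forms, *J. Multivariate Anal.* 34 (1990).
7. C. Döbler, The Berry–Esseen bound in de Jong's CLT, arXiv:2307.03189.
8. D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975).
9. A. M. Garsia, *Martingale Inequalities*, Benjamin, 1973.
10. D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, A tail bound for read-$k$ families of functions, arXiv:1205.1478.
11. I. Grama and E. Haeusler, Large deviations for martingales via Cramér's method, *Stochastic Process. Appl.* 85 (2000); X. Fan, Exact rates of convergence in some martingale central limit theorems, *J. Math. Anal. Appl.* 469 (2019).
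12. M. Janisch, A truncated-moment Berry–Esseen bound for dependency graphs, arXiv:2611.36519.
13. M. Janisch and T. Lehéricy, Berry–Esseen-type estimates for random variables with a sparse dependency graph, arXiv:2212.02590.
14. S. Janson, Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs, *Ann. Probab.* 16 (1988).
15. C. Miglioli and J. Awan, Incomplete U-statistics of equireplicate designs: Berry–Esseen bound and efficient construction, arXiv:2510.20755.
16. N. Privault and G. Serafin, Berry–Esseen bounds for functionals of independent random variables, arXiv:2010.04387.
17. Q.-M. Shao and Z.-S. Zhang, Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs, *Ann. Probab.* 47 (2019).
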